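\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,a4}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\col}{\mathfrak{c}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\begin{center}
{\LARGE A Direct Proof of the Length-Type Phase Transition\\[2pt]
for Generalized Markov Shifts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.6cm
\begin{quote}\small
\textbf{Abstract.} Bissacot, Exel, Frausino and Raszeja discovered a
\emph{length-type phase transition} on the generalized renewal shift
$X_A=\Sigma_A\cup Y_A$: at the solution of $\zeta(\beta)=2$, the unique
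probability eigenmeasure of a certain potential moves from the infinite words
$\Sigma_A$ to the finite words $Y_A$. We prove this theorem in about one page,
by writing the eigenmeasure as the law of a word made of independent blocks.
The argument needs no Ruelle--Perron--Frobenius theorem, no discriminant theorem
and no abstract existence theorem. It also finds the probability eigenmeasures
for all other eigenvalues. Separately, we give short proofs of the general
theorems of the same authors on the equivalence of four notions of conformality,
on the equality of the Denker--Yuri and Gurevich pressures, and on the conformal
measures living on $Y_A$.
\end{quote}

\tableofcontents

\section*{Introduction}

Countable Markov shifts are among the simplest dynamical systems whose
thermodynamic formalism exhibits phase transitions. In the theory of O.~Sarig
\cite{Sarig1999,Sarig2001}, a potential $\beta F$ may pass from recurrence to
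transience as the inverse temperature $\beta$ grows. The Ruelle operator then
ceases to have a conservative eigenmeasure on the shift space $\Sigma_A$.

On the operator algebra side, R.~Exel and M.~Laca \cite{EL1999} extended the
algebras of J.~Cuntz and W.~Krieger \cite{CK} to infinite matrices. Their
construction adds to $\Sigma_A$ a set $Y_A$ of finite words, and the result is a
locally compact space $X_A$, the generalized countable Markov shift (GCMS).
R.~Bissacot, R.~Exel, R.~Frausino and T.~Raszeja \cite{BEFR} built a
thermodynamic formalism on $X_A$, in which an eigenmeasure lost by $\Sigma_A$ can
reappear on $Y_A$. Their length-type phase transition theorem concerns the renewal
shift with $F(x)=\log x_0-\log(x_0+1)$. It says that for each $\beta>0$ exactly one
probability eigenmeasure has eigenvalue $e^{P_G(\beta F)}$, and that this measure
lives on $\Sigma_A$ for $\beta\le\beta_c$ and on $Y_A$ for $\beta>\beta_c$, where
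$\zeta(\beta_c)=2$.

The proof in \cite{BEFR}, see also \cite{Raszeja}, draws on a large part of the
theory:
\begin{itemize}
\item existence comes from a Patterson-type theorem of M.~Denker and M.~Yuri
\cite{DY}, after their pressure has been identified with the Gurevich pressure;
\item the critical point comes from Sarig's discriminant theorem and his theorem on
the renewal shift \cite{Sarig2001};
\item the range $\beta<\beta_c$ uses the generalized Ruelle--Perron--Frobenius
theorem \cite{Sarig1999}, a uniqueness theorem \cite{Daon} and a finiteness
theorem \cite{BBE}.
\end{itemize}
We use none of these results. A point of the generalized renewal shift is a finite
or infinite string of blocks $n(n-1)\cdots1$. The eigenmeasure equation with
eigenvalue $\lambda$ says that the blocks are independent, and that the $n$-th type
has probability $\lambda^{-n}(n+1)^{-\beta}$. Let $S$ be the sum of these numbers.
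There is no solution if $S>1$. Otherwise the string stops at each step with
probability $1-S$, so it is almost surely infinite if $S=1$ and almost surely
finite if $S<1$. The geometric series $\sum_k S^k$ gives the pressure.

The tools are classical. The random string is a possibly terminating renewal
process, and the geometric series is the renewal equation; see W.~Feller
\cite[Chapter XIII]{Feller}. After a recoding, $F$ is one of the potentials of
F.~Hofbauer \cite{Hofbauer} (Remark \ref{rem:hofbauer}). The closest argument we
know is that of G.~Iommi and M.~Todd \cite[Section 4.1]{IT} for those potentials.
Both they and \cite{BEFR} derive the mass balance \eqref{eq:mass} below, and apply
it to a measure supplied by a separate existence theorem. Here the equation is
solved outright, which gives existence, uniqueness and the location of the mass
together.

The text is divided as follows. Section \ref{sec:prelim} fixes the definitions.

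Section \ref{sec:TF} treats two general theorems of \cite{BEFR}. The equivalence
of the notions of conformality follows from pulling a measure back along one map
in two ways, which replaces an induction over bisections. The pull-backs by the
range and source maps are standard in groupoid theory; see J.~Renault
\cite[Proposition 4.2]{Renault2003} and J.~Christensen
\cite[Proposition 5.3]{Christensen} for related equivalences. The equality of
pressures follows from two inclusions between sets of words, which replace four
separate estimates. This is a solidarity argument of the kind used by
D.~Vere-Jones \cite{VJ}, Exel and Laca \cite{EL2003} and Sarig \cite{Sarig2003}.

Section \ref{sec:conformal} describes the conformal measures living on $Y_A$. It
adapts the parametrization of KMS states of finite type due to Exel and Laca
\cite{EL2003}; see also M.~Laca and S.~Neshveyev \cite{LN}.

Section \ref{sec:eigen} proves the length-type phase transition, Theorem
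\ref{thm:main}, which is our main goal. \emph{It depends only on Section
\ref{sec:prelim} and can be read immediately after it.}

\section{Preliminaries}\label{sec:prelim}

\subsection{The set $X_A$}

Let $A$ be an irreducible $0$-$1$ matrix indexed by $\N=\{1,2,\dots\}$. A finite or
infinite word is \emph{admissible} if $A(i,j)=1$ whenever the letter $j$ follows
the letter $i$. The infinite admissible words $x_0x_1\cdots$ form $\Sigma_A$. We
regard the column $\col(j)=\{i:A(i,j)=1\}$ as a point of $\{0,1\}^{\N}$.

We work with the concrete form of $X_A$ found in \cite{EL1999} and used in
\cite{BEFR}.

\begin{definition}
Let $\E$ be the set of non-empty subsets of $\N$ that are cluster points of the
sequence $(\col(j))_{j\in\N}$. A point of $Y_A$ is a pair $(w,R)$, where $R\in\E$
and $w$ is a finite admissible word, the \emph{stem}, which is empty or ends with
a letter of $R$. We identify $\E$ with the set of points whose stem is empty, and
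put
\[
X_A=\Sigma_A\sqcup Y_A,\qquad U=X_A\setminus\E .
\]
The \emph{shift} $\sigma:U\to X_A$ erases the first letter $x_0$ of $x$.
\end{definition}

Put $R(x)=\col(x_0)$ for $x\in U$, and $R(x)=R$ for $x=R\in\E$. This is the
non-empty set of letters that can be placed in front of $x$. For a finite
admissible word $w$ and $E\subseteq X_A$, let $wE$ consist of those points $wx$,
$x\in E$, that are defined. Put
\[
C_w=wX_A,\qquad D_i=\{x:i\in R(x)\}=\sigma(C_i).
\]
The topology of $X_A$ is the coarsest one in which all the sets $C_w$ and $wD_i$
are clopen, the empty word $w$ being allowed. We take from \cite{EL1999} only the
basic properties of this space. It is locally compact, Hausdorff and second
countable, each $C_i$ is compact, and $\sigma:C_i\to D_i$ is a homeomorphism. Thus
$\sigma$ is a local homeomorphism on the open set $U=\bigsqcup_iC_i$.

\subsection{Potentials, pressure and eigenmeasures}

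A \emph{potential} is a Borel function $F:U\to\mathbb R$. On $\Dom\sigma^n$ we
write $F_n=\sum_{k<n}F\circ\sigma^k$. The \emph{Gurevich pressure} at the letter
$a$ is
\[
P_G(F,[a])=\limsup_{n\to\infty}\frac1n\log Z_n(F,[a]),\qquad
Z_n(F,[a])=\sum_{\substack{x\in\Sigma_A,\ x_0=a\\ \sigma^nx=x}}e^{F_n(x)} .
\]
We put $P_G(F)=P_G(F,[1])$. For the potentials whose pressure we consider, the
choice of letter is irrelevant; this well-known fact is recovered in the proof of
Theorem \ref{thm:pressure}.

\begin{definition}
For continuous $F$ and $f\in C_c(U)$, the \emph{Ruelle transformation} is
$L_Ff(x)=\sum_{\sigma y=x}e^{F(y)}f(y)$. A Borel measure $\mu$, finite on compact
sets, is an \emph{eigenmeasure} of $L_F$ with eigenvalue $\lambda>0$ if
\[
\int L_Ff\,d\mu=\lambda\int_U f\,d\mu\qquad\text{for all }f\in C_c(U).
\]
A probability $\mu$ \emph{lives on} a Borel set $B$ if $\mu(B)=1$.
\end{definition}

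Throughout, $\beta_c\approx1.7286$ is the solution in $(1,\infty)$ of
$\zeta(\beta)=2$, where $\zeta$ is the Riemann zeta function.

\section{Thermodynamic formalism}\label{sec:TF}

In this section and the next, the inverse temperature is absorbed into $F$.

\subsection{Conformal measures for local homeomorphisms}

Here all spaces are locally compact, Hausdorff and second countable. On such a
space, a Borel measure that is finite on compact sets is determined by the
integrals of the functions in $C_c$.

\begin{definition}
The \emph{pull-back} of a Borel measure $\mu$ on $X$ by a local homeomorphism
$\pi:Z\to X$ is defined by
\[
\int_Z f\,d\pi^*\mu=\int_X\sum_{\pi(z)=x}f(z)\,d\mu(x),\qquad f\ge0\text{ Borel}.
\]
\end{definition}

The space $Z$ splits into countably many Borel sets, each lying in an open set that
$\pi$ maps homeomorphically onto an open set. So the inner sum is a Borel function
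of $x$, and $\pi^*\mu$ is a measure, finite on compact sets if $\mu$ is. The
definition gives at once $\pi^*\mu(B)=\mu(\pi B)$ when $\pi$ is injective on the
Borel set $B$, and
\begin{equation}\label{eq:rules}
(\pi\circ\rho)^*\mu=\rho^*(\pi^*\mu),\qquad \pi^*(h\mu)=(h\circ\pi)\,\pi^*\mu
\end{equation}
for a second local homeomorphism $\rho$ and a Borel function $h\ge0$.

Let $U\subseteq X$ be open and let $\sigma:U\to X$ be any local homeomorphism. A
Borel set $B\subseteq U$ is \emph{special} if $\sigma$ is injective on it; its
image is then Borel. For a Borel set $E\subseteq U$, put
$\mu\odot\sigma(E)=\sum_i\mu(\sigma E_i)$, where $(E_i)$ is a countable partition
of $E$ into special sets.

The \emph{Renault--Deaconu groupoid} $\G$ \cite{Renault2000} is the union of the
open sets
\[
\G_{n,m}=\{(x,n-m,y):x\in\Dom\sigma^n,\ y\in\Dom\sigma^m,\ \sigma^nx=\sigma^my\},
\qquad n,m\ge0 ,
\]
each topologized as a subset of $X\times X$. The maps $r(x,k,y)=x$ and
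$s(x,k,y)=y$ are local homeomorphisms. The cocycle $c_F$ equals
$F_n\circ r-F_m\circ s$ on $\G_{n,m}$.

\begin{theorem}\label{thm:equiv}
Let $F:U\to\mathbb R$ be continuous, and let $\mu$ be a Borel measure on $X$, finite
on compact sets. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\mu$ is $e^F$-conformal in the sense of Denker--Urba\'nski:
$\mu(\sigma B)=\int_Be^F\,d\mu$ for all special sets $B$.
\item[$(ii)$] $\mu$ is an eigenmeasure of $L_{-F}$ with eigenvalue $1$.
\item[$(iii)$] $\mu$ is $e^{-c_F}$-quasi-invariant: for all $f\in C_c(\G)$,
\[
\int_X\sum_{r(\gamma)=x}e^{c_F(\gamma)}f(\gamma)\,d\mu(x)
=\int_X\sum_{s(\gamma)=x}f(\gamma)\,d\mu(x).
\]
\item[$(iv)$] $\mu$ is $(-F,1)$-conformal in the sense of Sarig: $\mu\odot\sigma$
has density $e^F$ with respect to $\mu$ on $U$.
\end{itemize}
\end{theorem}

\begin{proof}
We compare each condition with
\begin{equation}\label{eq:conf}
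\sigma^*\mu=e^F\mu\quad\text{on }U .
\end{equation}
Every Borel subset of $U$ has a countable partition into special sets, and
$\sigma^*\mu(B)=\mu(\sigma B)$ for special $B$. Hence $\mu\odot\sigma=\sigma^*\mu$,
and both $(i)$ and $(iv)$ are equivalent to \eqref{eq:conf}. So is $(ii)$, which
says that $e^{-F}\sigma^*\mu$ and $\mu$ agree on $C_c(U)$.

Condition $(iii)$ says that $s^*\mu=e^{c_F}r^*\mu$. The homeomorphism
$r:\G_{1,0}\to U$ turns $s$ into $\sigma$ and $c_F$ into $F$, so the restriction of
this equality to $\G_{1,0}$ is \eqref{eq:conf}. Conversely, \eqref{eq:conf} and
\eqref{eq:rules} give, by iteration,
\begin{equation}\label{eq:iter}
(\sigma^n)^*\mu=e^{F_n}\mu\quad\text{on }\Dom\sigma^n .
\end{equation}
On $\G_{n,m}$ we have $\sigma^n\circ r=\sigma^m\circ s$. Pulling $\mu$ back by the
two sides gives $e^{F_n\circ r}\,r^*\mu=e^{F_m\circ s}\,s^*\mu$, that is,
$s^*\mu=e^{c_F}r^*\mu$ on $\G_{n,m}$. These countably many sets cover $\G$.
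\end{proof}

\begin{remark}\label{rem:borel}
Continuity of $F$ was not used in passing from $(i)$ to \eqref{eq:conf} and
\eqref{eq:iter}.
\end{remark}

\subsection{Pressures on GCMS}

We return to $X_A$. The Denker--Yuri \emph{pressure at the point} $x$ is
\[
P(F,x)=\limsup_{n\to\infty}\frac1n\log Z_n(F,x),\qquad
Z_n(F,x)=\sum_{\sigma^ny=x}e^{F_n(y)} .
\]

\begin{definition}
The space $X_A$ is \emph{$s$-compact} if each $R\in\E$ is contained in a finite
union of columns. A potential $F$ has \emph{uniform bounded distortion} if there is
$K<\infty$ such that $F_{|w|}$ oscillates by at most $K$ on $C_w$, for every
non-empty admissible word $w$.
\end{definition}

\begin{theorem}\label{thm:pressure}
If $X_A$ is compact and $s$-compact and $F$ has uniform bounded distortion, then
$P(F,x)=P_G(F)$ for all $x\in X_A$. If also $P_G(F)<\infty$, then every $Z_n(F,x)$
is finite.
\end{theorem}

\begin{proof}
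Put $\phi(w)=\sup_{C_w}F_{|w|}$. Then $|\phi(uv)-\phi(u)-\phi(v)|\le2K$ whenever
$uv$ is admissible. For a set $\W$ of non-empty admissible words, define
\[
h(\W)=\limsup_{n\to\infty}\frac1n\log\sum_{w\in\W,\ |w|=n}e^{\phi(w)} .
\]
The function $h$ is monotone, and its value on a finite union is the largest of its
values on the parts. Also $h(u\W v)=h(\W)$ for fixed words $u,v$, provided all the
words $uwv$ are admissible, because lengths change by a constant and $\phi$ by a
bounded amount.

Let $\W_{ij}$ be the set of non-empty words $w$ with $iwj$ admissible. By
irreducibility, for any letters $i,j,k,l$ there are words $u,v$ with
$u\W_{ij}v\subseteq\W_{kl}$. So all the numbers $h(\W_{ij})$ are equal. The points
counted by $Z_n(F,[a])$, $n\ge2$, are the repetitions of the words of length $n$ in
$a\W_{aa}$. Therefore this common value is $P_G(F,[a])$, for every $a$.

Now fix $x$, and let $\W_x$ be the set of admissible words with last letter in
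$R(x)$. Then $P(F,x)=h(\W_x)$. The open sets $D_i$ cover the compact space $X_A$,
so some finite set $I$ meets every column. There is also a finite set $J$ with
$R(x)\subseteq\bigcup_{j\in J}\col(j)$: take $J=\{x_0\}$ if $x\in U$, and use
$s$-compactness otherwise. For any $a\in R(x)$ we get
\[
\W_{aa}\,a\ \subseteq\ \W_x\ \subseteq\bigcup_{i\in I,\ j\in J}\W_{ij}.
\]
Applying $h$ gives $P(F,x)=P_G(F)$.

Finally, if $Z_n(F,x)=\infty$, then the $n$-th sum in the definition of some
$h(\W_{ij})$ is infinite. Choose a word $u$ ending in $i$ with $iu$ admissible.
Since $u^k\W_{ij}\subseteq\W_{ij}$, the sum is infinite at every length $n+k|u|$,
and so $P_G(F)=\infty$.
\end{proof}

\section{Conformal measures on finite words}\label{sec:conformal}

The \emph{$Y_A$-family} of $\xi\in\E$ is the countable set
$\bigsqcup_{n\ge0}\sigma^{-n}(\xi)$. Given a potential $F$, consider on this family
the measure $m_\xi$ with total mass $M(\xi)$, where
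\[
m_\xi=\sum_{n\ge0}\sum_{\sigma^ny=\xi}e^{-F_n(y)}\delta_y,\qquad
M(\xi)=1+\sum_{n\ge1}Z_n(-F,\xi).
\]
As in the definition of the pull-back, $\xi\mapsto m_\xi(B)$ is Borel for every
Borel set $B$. Let $\E_F=\{\xi\in\E:M(\xi)<\infty\}$.

\begin{theorem}\label{thm:families}
The map $\nu\mapsto\int M(\xi)^{-1}m_\xi\,d\nu(\xi)$ is an affine bijection from the
Borel probabilities on $\E_F$ onto the $e^F$-conformal probabilities living on
$Y_A$. In particular, the family of $\xi$ carries one conformal probability if
$\xi\in\E_F$ and none otherwise, and these are all the extremal conformal
probabilities living on $Y_A$.
\end{theorem}

\begin{proof}
We have $m_\xi(\{\sigma y\})=e^{F(y)}m_\xi(\{y\})$ for all $y\in U$. So $m_\xi$ is
conformal, and so is any mixture of these measures. Since $m_\xi|_\E=\delta_\xi$,
the image $\mu$ of $\nu$ satisfies $\nu=M\cdot\mu|_\E$, which proves injectivity.

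Let $\mu$ be a conformal probability living on $Y_A$. By Remark \ref{rem:borel},
$\mu=e^{-F_n}(\sigma^n)^*\mu$ on $\sigma^{-n}\E$. These sets partition $Y_A$, and
summing over $n$ gives $\mu=\int_\E m_\xi\,d\mu(\xi)$. Hence $\int_\E M\,d\mu=1$, so
$M\cdot\mu|_\E$ is a probability on $\E_F$ whose image is $\mu$. The last assertion
follows because the extremal probabilities on $\E_F$ are the Dirac masses.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[$(i)$] Assume the hypotheses of Theorem \ref{thm:pressure}. If $P_G(-F)<0$,
each $Y_A$-family carries an $e^F$-conformal probability. If $P_G(-F)>0$, no such
probability lives on $Y_A$. For $F\equiv\beta$, the threshold is the Gurevich
entropy $\beta=P_G(0)$.
\item[$(ii)$] For any irreducible $A$, if $F(x)\ge\beta\log(x_0+1)$ on $U$ with
$\beta>\beta_c$, then each $Y_A$-family carries an $e^F$-conformal probability.
\end{itemize}
\end{corollary}

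\begin{proof}
For $(i)$, apply Theorem \ref{thm:pressure} and the root test to $M(\xi)$. For
$(ii)$, summing over all words of length $n$ gives
$Z_n(-F,\xi)\le(\zeta(\beta)-1)^n$, and $\zeta(\beta)-1<1$.
\end{proof}

\section{Eigenmeasures}\label{sec:eigen}

\subsection{The generalized renewal shift}

From now on $A(1,n)=A(n+1,n)=1$ for all $n$, the other entries are zero, and
\[
F(x)=\log x_0-\log(x_0+1).
\]
The columns $\col(j)=\{1,j+1\}$ converge to $\{1\}$. So $\E$ is a single point
$\xi^0$, and the other points of $Y_A$ are the finite admissible words ending
in $1$.

For $n\ge1$ define the \emph{block} $b_n=n(n-1)\cdots1$, and let $b_0$ be the empty
word. A letter $n>1$ must be followed by $n-1$. Hence the points of $X_A$ are
exactly the strings of blocks, with the finite strings forming $Y_A$ and the
infinite ones forming $\Sigma_A$. We have
\begin{equation}\label{eq:blocks}
X_A=\{\xi^0\}\sqcup\bigsqcup_{n\ge1}b_nX_A,\qquad C_n=b_nX_A,\qquad
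\sigma(b_nx)=b_{n-1}x\quad(n\ge1).
\end{equation}
The space $X_A=\sigma(C_1)$ is compact. The \emph{block cylinders}
$b_{n_1}\cdots b_{n_k}X_A$, $k\ge0$, are clopen, they separate points, and any two
are nested or disjoint. By the Stone--Weierstrass theorem their indicator functions
span a dense subspace of $C(X_A)$. In particular, they generate the Borel
$\sigma$-algebra, and a probability is determined by its values on them.

\subsection{The length-type phase transition}

For $\beta,\lambda>0$ put
\[
p_n=\lambda^{-n}(n+1)^{-\beta},\qquad S(\lambda)=\sum_{n\ge1}p_n\in(0,\infty].
\]

\begin{lemma}\label{lem:main}
The transformation $L_{\beta F}$ has a probability eigenmeasure with eigenvalue
$\lambda$ if and only if $S(\lambda)\le1$. This measure is unique. It lives on
$\Sigma_A$ if $S(\lambda)=1$, and on $Y_A$ if $S(\lambda)<1$.
\end{lemma}

\begin{proof}
Each $f\in C_c(U)$ is a finite sum of continuous functions supported on single sets
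$C_n$. If $f$ is supported on $C_n$, then $L_{\beta F}f$ vanishes outside
$b_{n-1}X_A$, and $L_{\beta F}f(b_{n-1}x)=\big(\frac n{n+1}\big)^\beta f(b_nx)$.
Here $x\mapsto f(b_nx)$ is an arbitrary element of $C(X_A)$. So a probability $\mu$
is an eigenmeasure with eigenvalue $\lambda$ exactly when
$\lambda\,\mu(b_nE)=\big(\frac n{n+1}\big)^\beta\mu(b_{n-1}E)$ for all $n\ge1$ and
all Borel sets $E$. The factors telescope, so this is equivalent to
\begin{equation}\label{eq:self}
\mu(b_nE)=p_n\,\mu(E)\qquad(n\ge1,\ E\subseteq X_A\text{ Borel}).
\end{equation}

If a probability $\mu$ satisfies \eqref{eq:self}, then \eqref{eq:blocks} gives
\begin{equation}\label{eq:mass}
1=\mu(\{\xi^0\})+S(\lambda),
\end{equation}
so $S(\lambda)\le1$. Moreover $\mu(b_{n_1}\cdots b_{n_k}X_A)=p_{n_1}\cdots p_{n_k}$,
so $\mu$ is unique.

Conversely, let $S(\lambda)\le1$. Take independent random variables
$N_1,N_2,\dots$, each equal to $n\ge1$ with probability $p_n$ and to $0$ with
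probability $1-S(\lambda)$. Write down the blocks $b_{N_1}b_{N_2}\cdots$, stopping
at the first zero if there is one. Let $\mu$ be the law of this random point of
$X_A$. The point lies in $b_nE$ exactly when $N_1=n$ and the point built from
$N_2,N_3,\dots$ lies in $E$. By independence, \eqref{eq:self} holds. The point is an
infinite word exactly when no $N_k$ is zero, so
$\mu(\Sigma_A)=\lim_kS(\lambda)^k$. This limit is $1$ if $S(\lambda)=1$ and $0$
otherwise.
\end{proof}

\begin{theorem}[Length-type phase transition]\label{thm:main}
For each $\beta>0$, the transformation $L_{\beta F}$ has exactly one probability
eigenmeasure $\mu_\beta$ with eigenvalue $\lambda_\beta=e^{P_G(\beta F)}$. Moreover:
\begin{itemize}
\item[$(i)$] if $\beta>\beta_c$, then $\mu_\beta$ lives on $Y_A$;
\item[$(ii)$] if $\beta\le\beta_c$, then $\mu_\beta$ lives on $\Sigma_A$.
\end{itemize}
\end{theorem}

\begin{proof}
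The map $x\mapsto x_1\cdots x_n$ is a bijection from the points with $\sigma^nx=x$
and $x_0=1$ onto the finitely many words $b_{n_1}\cdots b_{n_k}$ of length $n$. The
sum of $F$ along $b_m$ is $-\log(m+1)$, so such a point contributes
$p_{n_1}\cdots p_{n_k}$ to $\lambda^{-n}Z_n(\beta F,[1])$. Therefore
\[
\sum_{n\ge1}\lambda^{-n}Z_n(\beta F,[1])=\sum_{k\ge1}S(\lambda)^k ,
\]
and the root test gives $\lambda_\beta=\inf\{\lambda>0:S(\lambda)<1\}$.

The function $S$ is infinite on $(0,1)$. On $(1,\infty)$ it is continuous and
strictly decreasing, with limit $0$ at infinity. By monotone convergence, its limit
as $\lambda\downarrow1$ is $S(1)=\sum_{n\ge1}(n+1)^{-\beta}$. If $\beta<\beta_c$,
then $1<S(1)\le\infty$, so $\lambda_\beta>1$ and $S(\lambda_\beta)=1$. If
$\beta\ge\beta_c$, then $S(1)=\zeta(\beta)-1\le1$, so $\lambda_\beta=1$, and
$S(\lambda_\beta)=1$ only for $\beta=\beta_c$. Lemma \ref{lem:main} now gives all
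the assertions.
\end{proof}

The same formulas contain the weak$^*$ convergence $\mu_\beta\to\mu_{\beta_c}$ as
$\beta\downarrow\beta_c$, which \cite{BEFR} obtains from a description of a basis
of the topology.

\begin{corollary}
The map $\beta\mapsto\mu_\beta$ is weak$^*$ continuous on $(0,\infty)$. A
probability eigenmeasure of $L_{\beta F}$ with eigenvalue $\lambda$ exists if and
only if $\lambda\ge\lambda_\beta$. In particular, one with eigenvalue $1$ exists if
and only if $\beta\ge\beta_c$.
\end{corollary}

\begin{proof}
Since $|F|\le\log2$, the pressure $P_G(\beta F)$ is Lipschitz in $\beta$. So the
mass $p_{n_1}\cdots p_{n_k}$ that $\mu_\beta$ gives to a block cylinder is
continuous in $\beta$. The indicators of these cylinders span a dense subspace of
$C(X_A)$, which proves the first claim. For the rest, the description of $S$ above
shows that $S(\lambda)\le1$ exactly when $\lambda\ge\lambda_\beta$.
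\end{proof}

\begin{remark}\label{rem:hofbauer}
Replace each block $b_n$ by $0^{n-1}1$, and complete finite words with zeros. This
identifies $X_A$ with the full shift on two symbols, $\xi^0$ with the fixed point
$0^\infty$, and $Y_A$ with the eventually zero sequences. The potential takes the
value $\log\frac{k+1}{k+2}$ on the sequences beginning with $0^k1$, so it belongs to
the class studied in \cite{Hofbauer} and \cite[Section 4.1]{IT}. One difference is
that $\sigma$ is not defined at $\xi^0$, so the eigenmeasure equation does not test
this point. That is why all eigenvalues $\lambda\ge\lambda_\beta$ occur here.
\end{remark}

\section{Concluding remarks}

The length-type phase transition is the passage of a renewal process from
recurrence to termination. Lemma \ref{lem:main} uses the logarithmic form of the
potential only to compute $p_n$. For any potential $F(x)=f(x_0)$ on the renewal
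shift, it holds with the same proof and with
$p_n=\lambda^{-n}e^{\beta(f(1)+\dots+f(n))}$. Potentials depending on infinitely
many coordinates do not give independent blocks, and the argument of Section
\ref{sec:eigen} does not cover them. We have not revisited the pair renewal and
prime renewal examples of \cite{BEFR}, or the translation of conformal measures
into KMS states.

\end{document}
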